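\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}

\Crefname{theorem}{Theorem}{Theorems}
\Crefname{lemma}{Lemma}{Lemmas}
\Crefname{proposition}{Proposition}{Propositions}
\Crefname{conjecture}{Conjecture}{Conjectures}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\overline{\mathcal G}}
\newcommand{\up}{^{\uparrow}}

\title{Mutation connectivity regained:\\ the Cordovil--Las Vergnas conjecture holds in Mandel's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

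\begin{document}
\maketitle

\begin{abstract}
Gu and Knauer recently disproved the Cordovil--Las Vergnas conjecture on the connectivity of mutation graphs. We show that its conclusion holds for all uniform oriented matroids in Mandel's class, and in particular for all Euclidean ones. Each of them can be mutated into the alternating oriented matroid, with no basis changing sign more than $2r-1$ times in rank $r$. For fixed rank, the resulting bound on distances is optimal up to a constant factor. We then show that the conclusion fails in the next larger standard class, the oriented matroids without mutation-free elements.
\end{abstract}

\section{Introduction}

By the theorem of Folkman and Lawrence~\cite{FL78}, oriented matroids are the combinatorial types of pseudosphere arrangements; see~\cite{BLSWZ99} for the general theory. Uniform oriented matroids correspond to arrangements in general position. The smallest possible change to such an arrangement is a \emph{mutation}, which turns a simplicial cell inside out and reverses one sign of the chirotope. The \emph{mutation graph} $\G^{n,r}$ has the labeled uniform oriented matroids of rank $r$ on $[n]=\{1,\dots,n\}$ as vertices and the mutations as edges.

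Two conjectures from the 1980s predicted that pseudospheres behave like hyperplanes in this respect. Las Vergnas~\cite{Las80} conjectured that a simplicial cell always exists, as Shannon~\cite{Sha79} had proved for hyperplanes. The second conjecture is the subject of this paper.

\begin{conjecture}[Cordovil--Las Vergnas, see~\cite{RS88}]\label{conj:CLV}
The graph $\G^{n,r}$ is connected for all $n$ and $r$.
\end{conjecture}

In rank $3$ this goes back to Ringel~\cite{Rin56,Rin57}, see also~\cite{KM23}, and Marc~\cite{Mar26} bounded the diameter in that rank by a polynomial. Roudneff and Sturmfels~\cite{RS88} proved that all realizable vertices lie in one component, which we call the \emph{realizable component}. Knauer and Marc~\cite{KM23} checked connectivity up to reorientation for $n\le9$ by computer. Gu and Knauer~\cite{GK26} have now refuted both conjectures. In particular, $\G^{n,r}$ is disconnected for $r\ge7$ and $n\ge r+17$. What remains is to understand which oriented matroids the realizable component contains.

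For the simplex conjecture, the corresponding positive theory has been available since 1982. An oriented matroid program $(\M,g,f)$, with hyperplane at infinity $g$ and objective $f$, is \emph{Euclidean} if no closed walk along its edges keeps improving the objective~\cite{Fuk82,Man82}. An oriented matroid is Euclidean if all its programs are. This includes the realizable ones and all those of rank at most $3$~\cite[Section~10.5]{BLSWZ99}. More generally, $\M$ is \emph{Mandel} if it has an extension by an element $g$ in general position such that all programs $(\M\cup g,g,f)$ are Euclidean. Mandel~\cite{Man82} proved the simplex conjecture for this class. In fact its members have no \emph{mutation-free} element, that is, every element other than a loop or coloop bounds a simplicial cell~\cite{KM23}. Thus
\begin{equation}\label{eq:chain}
 \text{realizable}\ \subsetneq\ \text{Euclidean}\ \subsetneq\ \text{Mandel}\ \subsetneq\ \text{no mutation-free element},
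\end{equation}
where we refer to Wilhelmi~\cite{Wil25} for the inclusions and their strictness. To our knowledge, the conclusion of \Cref{conj:CLV} was known in arbitrary rank only for the first of these four classes. We prove it for the second and the third.

\begin{restatable}{theorem}{mainMandel}\label{thm:mandel}
Every uniform Mandel oriented matroid of rank $r$ on $[n]$ can be transformed into the alternating oriented matroid by a sequence of mutations that uses each basis at most $2r-1$ times. Hence all uniform Mandel oriented matroids, and in particular all Euclidean ones, lie in the realizable component of $\G^{n,r}$. The largest distance $\Delta$ between two of them satisfies
\[
 \frac12\binom nr-\frac12\sqrt{\binom nr}\ \le\ \Delta\ \le\ (4r-2)\binom nr .
\]
\end{restatable}

Mandel conjectured that every oriented matroid lies in his class, which was disproved in~\cite{KM23}. By \Cref{thm:mandel}, his conjecture would have implied \Cref{conj:CLV} as well as the simplex conjecture. Since mutations commute with duality, the realizable component also contains the duals of all uniform Mandel oriented matroids. Whether these are Mandel themselves is asked in~\cite{Wil25}.

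Unlike the theorem of Roudneff and Sturmfels, ours does not keep the path inside the class under consideration. So we ask:

\begin{question}
Do the Euclidean, or the Mandel, oriented matroids induce a connected subgraph of $\G^{n,r}$?
\end{question}

Within the chain~\eqref{eq:chain}, \Cref{thm:mandel} is best possible. Starting from the examples of Gu and Knauer, we show:

\begin{restatable}{theorem}{mainSharp}\label{thm:sharp}
For every $r\ge7$ and infinitely many $n$, there is a uniform oriented matroid of rank $r$ on $[n]$ that has no mutation-free element and does not lie in the realizable component of $\G^{n,r}$.
\end{restatable}

The basic move in our proof is classical. In a Euclidean program, the objective hyperplane can be swept across the vertices one at a time. This idea underlies the work of Edmonds, Fukuda and Mandel~\cite{Fuk82,Man82} and the study of extension spaces by Sturmfels and Ziegler~\cite{SZ93}; for moving a pseudosphere across a vertex see also~\cite{FT88}. The difficulty is that a sweep may destroy the Euclideanness of the other programs, and that the Mandel property says nothing directly about the arrangement at infinity. We deal with the first point by sweeping the elements in an order in which the altered ones are never needed again. For the second, we observe that a single sweep already connects the arrangement at infinity to a contraction that inherits the hypothesis.

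Our results complement those of~\cite{GK26} and do not settle the three questions posed there. In particular, we obtain no improvement of their bounds on the minimum number of facets of a tope.

\section{Oriented matroid preliminaries}\label{sec:prelim}

All oriented matroids below are uniform, and we work with chirotopes throughout. Let $E$ be a finite set with $|E|\ge r\ge1$. Consider an alternating map $\chi\colon E^r\to\{0,+,-\}$ that is nonzero on every tuple of distinct elements. When an $(r-2)$-tuple $A$ is understood, we abbreviate
\[
 [ab]=\chi(A,a,b).
\]
By~\cite[Theorem~3.6.2]{BLSWZ99}, $\chi$ is a \emph{chirotope} if and only if, for all $A$ and all distinct $a,b,c,d\notin A$,
\begin{equation}\label{eq:GP}
 [ab][cd],\qquad -[ac][bd],\qquad [ad][bc]\qquad\text{are not all equal.}
\end{equation}
This condition does not depend on the order of $A$ or of $a,b,c,d$, and it is empty for $r=1$. The chirotopes $\chi$ and $-\chi$ describe the same oriented matroid. Every $r$-subset of $E$ is a \emph{basis}. If $E$ is linearly ordered, the \emph{alternating} chirotope takes the value $+$ on all increasing tuples. It is realized by points on the moment curve.

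The \emph{deletion} $\chi\setminus S$ is the restriction of $\chi$ to $E\setminus S$, provided at least $r$ elements remain. For $r\ge2$, the \emph{contraction} $\chi/e$ is the chirotope $V\mapsto\chi(e,V)$ of rank $r-1$ on $E\setminus\{e\}$. \emph{Reorienting} $e$ negates $\chi$ on all tuples containing $e$.

To \emph{flip} a basis $B$ means to negate $\chi$ on all orderings of $B$. The basis is a \emph{mutation} if the result is again a chirotope. This happens exactly when the elements of $B$ bound a simplicial cell~\cite[Section~7.3]{BLSWZ99}. We write
\[
 \chi\sim_k\chi'
\]
if a sequence of mutations leads from $\chi$ to $\chi'$ and flips no basis more than $k$ times. The relation $\sim_k$ is symmetric, and $\chi\sim_k\chi'\sim_l\chi''$ implies $\chi\sim_{k+l}\chi''$. It is preserved by deletion and by contraction, since a flip either leaves a minor unchanged or flips one of its bases.

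For $b\in B$ and $x\notin B$, let $B[b\to x]$ be the ordered basis $B$ with $x$ in the place of $b$. The \emph{tableau} of $B$ is the sign matrix
\[
 t(b,x)=\chi(B[b\to x])\,\chi(B),
\]
which does not depend on the ordering of $B$. Rows $b$ and $b'$ are \emph{proportional} if $t(b,x)\,t(b',x)$ is independent of $x$. This is an equivalence relation on $B$. The following criterion is standard, see~\cite{RS88}. We include its short proof.

\begin{lemma}\label{lem:tableau}
A basis $B$ is a mutation if and only if all rows of its tableau are proportional. Moreover, with $A=B\setminus\{b,b'\}$, rows $b$ and $b'$ are proportional if and only if $[bx][b'x]$ is independent of $x\notin B$.
\end{lemma}

\begin{proof}
Ordering $B$ as $(A,b,b')$ gives $t(b,x)\,t(b',x)=-[bx][b'x]$, which proves the second claim. The instances of~\eqref{eq:GP} that involve $B$ consist of the signs
\[
 [bb'][xy],\qquad -[bx][b'y],\qquad [by][b'x]
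\]
for distinct $b,b'\in B$ and distinct $x,y\notin B$. Flipping $B$ negates only the first of them. The condition holds both before and after the flip exactly when the other two differ, that is, when $[bx][b'x]=[by][b'y]$.
\end{proof}

We next describe programs in these terms. Let $r\ge2$, let $g,f\in E$ be distinct, and let $A\subseteq E\setminus\{g,f\}$ have $r-2$ elements. For distinct $a,b\in E\setminus(A\cup\{g\})$, put
\begin{equation}\label{eq:order}
 a\prec_A b\quad\Longleftrightarrow\quad [ab][ga][gb][gf]=+ .
\end{equation}
Exactly one of $a\prec_A b$ and $b\prec_A a$ holds. If $a\prec_A b\prec_A c\prec_A a$, then the three signs in~\eqref{eq:GP} for $g,a,b,c$ all equal $[ga][gb][gc][gf]$, which is impossible. So $\prec_A$ is a linear order. Taking $b=f$ in~\eqref{eq:order} gives
\begin{equation}\label{eq:negative}
 a\prec_A f\quad\Longleftrightarrow\quad \chi(A,a,f)\ne\chi(A,a,g).
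\end{equation}

Geometrically, $A$ is a line of the affine arrangement with $g$ at infinity. The order $\prec_A$ lists the points where the other elements meet this line, in the direction of increasing $f$. Let $D(\chi,g,f)$ be the digraph whose vertices are the $(r-1)$-subsets of $E\setminus\{g,f\}$, with an arc
\[
 A\cup\{a\}\longrightarrow A\cup\{b\}\qquad\text{whenever }a\prec_A b .
\]
Each arc stands for a directed path along a line in the graph of the program~\cite[Section~10.1]{BLSWZ99}. Hence $D(\chi,g,f)$ is acyclic if the program is Euclidean. This is the only property of Euclidean programs that we use.

Call $g$ a \emph{Euclidean element} of $\chi$ if $D(\chi,g,f)$ is acyclic for every $f\ne g$. In rank $1$, every element is Euclidean by convention. Thus a uniform Mandel oriented matroid has a uniform single-element extension whose new element is Euclidean.

Deleting or contracting an element other than $g$ and $f$ replaces $D(\chi,g,f)$ by a copy of one of its subdigraphs. By~\eqref{eq:order}, reorienting $g$ reverses all arcs. Therefore a Euclidean element stays Euclidean when it is reoriented and when other elements are deleted or contracted.

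\section{Sweeping an arrangement to infinity}\label{sec:sweep}

The first lemma moves $f$ until it is next to $g$. It allows for a set $S$ of elements that have already been moved there, on which no acyclicity is assumed.

\begin{lemma}\label{lem:sweep}
Let $\chi$ have rank $r\ge2$ on $E=S\sqcup\{g,f\}\sqcup F$, where $|F|\ge r-1$. Suppose that $D(\chi\setminus S,g,f)$ is acyclic and that
\begin{equation}\label{eq:copies}
 \chi(s,V)=\chi(g,V)\qquad\text{for all $s\in S$ and all $(r-1)$-tuples $V$ from $F\cup\{f\}$.}
\end{equation}
Let $W$ be the set of $(r-1)$-subsets $V\subseteq F$ with $\chi(V,f)\ne\chi(V,g)$. Then the bases $V\cup\{f\}$ with $V\in W$ can be ordered so that flipping them one after another is a sequence of mutations.
\end{lemma}

\begin{proof}
We use induction on $|W|$, and assume $W\neq\emptyset$. Since $D=D(\chi\setminus S,g,f)$ is acyclic, some $V\in W$ has no arc to another member of $W$. We claim that $B=V\cup\{f\}$ is a mutation.

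Fix $v\in V$ and put $A=V\setminus\{v\}$. We show that
\begin{equation}\label{eq:rows}
 [vx][fx]=[vg][fg]\qquad\text{for all }x\notin B .
\end{equation}
This is trivial for $x=g$, and it follows from~\eqref{eq:copies} for $x\in S$. Let $x\in F\setminus V$. By~\eqref{eq:negative} we have $v\prec_A f$. If $v\prec_A x\prec_A f$, then $A\cup\{x\}$ belongs to $W$, again by~\eqref{eq:negative}, and there is an arc from $V$ to it. This contradicts the choice of $V$. So $x$ either precedes both $v$ and $f$ or follows both. By~\eqref{eq:order},
\[
 [vx][gv][gx][gf]=[fx][gf][gx][gf],
\]
which is~\eqref{eq:rows}. Thus every row of the tableau of $B$ is proportional to row $f$, and $B$ is a mutation by \Cref{lem:tableau}.

The basis $B$ contains $f$ and avoids $S\cup\{g\}$. The signs that occur in~\eqref{eq:copies} belong to bases meeting $S\cup\{g\}$. The signs that define $D$ belong to bases that avoid $f$ or contain $g$. So the flip preserves both hypotheses, and it removes exactly $V$ from $W$.
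\end{proof}

Sweeping all elements in turn leads to an oriented matroid that depends only on the arrangement at infinity. For a chirotope $\psi$ of rank $r-1$ on $\{2,\dots,n\}$, define an alternating map $\psi\up$ on $r$-tuples from $[n]$ by
\[
 \psi\up(b_1,b_2,\dots,b_r)=\psi(b_2,\dots,b_r)\qquad\text{if $b_1$ is the smallest entry.}
\]
This lexicographic lifting is a special case of the unions of Lawrence and Weinberg~\cite{LW81}. If $\psi$ is alternating, then so is $\psi\up$.

\begin{proposition}\label{prop:straighten}
Let $\chi$ have rank $r\ge2$ on $[n]$, let $1$ be a Euclidean element of $\chi$, and put $\psi=\chi/1$. Then:
\begin{enumerate}
\item[(i)] $\psi\up$ is a chirotope and $\chi\sim_1\psi\up$.
\item[(ii)] There is a chirotope $\theta$ of rank $r-1$ on $\{2,\dots,n\}$ such that $\psi\sim_1\theta$ and $2$ is a Euclidean element of $\theta$.
\end{enumerate}
\end{proposition}

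\begin{proof}
For $2\le f\le n+1$, let $\chi_f$ agree with $\psi\up$ on the bases $B$ with $\min B<f$, and with $\chi$ on all other bases. Then $\chi_2=\chi$ and $\chi_{n+1}=\psi\up$.

Suppose that $f\le n$ and that $\chi_f$ is a chirotope. Put
\[
 g=1,\qquad S=\{2,\dots,f-1\},\qquad F=\{f+1,\dots,n\}.
\]
If $|F|<r-1$, then no basis has minimum $f$, and $\chi_{f+1}=\chi_f$. Otherwise \Cref{lem:sweep} applies to $\chi_f$. Indeed, $\chi_f\setminus S=\chi\setminus S$, so its digraph is acyclic. Also $\chi_f(s,V)=\psi(V)=\chi_f(1,V)$ for $s\in S$ and every tuple $V$ from $\{f,\dots,n\}$, which is~\eqref{eq:copies}. The flips given by the lemma turn the value at $(f,V)$ into $\psi(V)$ for every tuple $V$ from $F$, and change nothing else. Hence they lead from $\chi_f$ to $\chi_{f+1}$. This step flips only bases with minimum $f$, each at most once, which proves~(i).

For~(ii), given a chirotope $\varphi$ on $[n]$, let $\varphi^\circ$ be obtained from $\varphi/2$ by reorienting the element $1$ and renaming it $2$. Explicitly, for tuples $V$ and $A$ from $\{3,\dots,n\}$,
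\[
 \varphi^\circ(V)=\varphi(2,V),\qquad \varphi^\circ(2,A)=\varphi(1,2,A).
\]
Put $\theta=\chi^\circ$. By the last paragraph of \Cref{sec:prelim}, $2$ is a Euclidean element of $\theta$. Since $\chi\sim_1\chi_3$, we have $\theta\sim_1\chi_3^\circ$. Finally, $\chi_3^\circ(V)=\psi(V)$ and $\chi_3^\circ(2,A)=\chi(1,2,A)=\psi(2,A)$. So $\chi_3^\circ=\psi$.
\end{proof}

\section{The Cordovil--Las Vergnas conjecture in Mandel's class}\label{sec:main}

To use induction on the rank, we need to turn a mutation of $\psi$ into mutations of $\psi\up$. One flip at infinity changes many signs of the lifting, and they have to be flipped in the right order.

\begin{lemma}\label{lem:lift}
Let $\psi,\psi'$ be chirotopes of rank $r-1\ge1$ on $\{2,\dots,n\}$ with $\psi\sim_k\psi'$. If $\psi\up$ is a chirotope, then so is $(\psi')\up$, and $\psi\up\sim_k(\psi')\up$.
\end{lemma}

\begin{proof}
Suppose first that $\psi'$ arises from $\psi$ by flipping one basis $C$. Order $C$ increasingly and let $m=\min C$. Then $\psi\up$ and $(\psi')\up$ differ exactly on the bases $\{e\}\cup C$ with $1\le e<m$. We show that these can be flipped one at a time by mutations. The lemma follows, because a basis $B$ is then flipped exactly as often as $B\setminus\{\min B\}$ is flipped in the given sequence.

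Negating both chirotopes if necessary, assume $\psi(C)=+$. By \Cref{lem:tableau}, there are signs $\alpha_c,\beta_x$ with $\alpha_m=+$ such that
\[
 \psi(C[c\to x])=\alpha_c\beta_x\qquad\text{for $c\in C$ and $x\in\{2,\dots,n\}\setminus C$.}
\]
We treat the elements $e<m$ in the following order:
\begin{enumerate}
\item those $e\ge2$ with $\beta_e=+$, in decreasing order;
\item the element $e=1$;
\item those $e\ge2$ with $\beta_e=-$, in increasing order.
\end{enumerate}
Consider the moment just before $e$ is treated. Let $\varphi$ be the current map, which is a chirotope by induction, and let $t$ be the tableau of $B=(e,C)$ in $\varphi$. Note that $\varphi(B)=+$.

We first compute the rows $c\in C$. The bases that occur there have not been flipped. If $x>e$, then $e$ is the smallest element of $B[c\to x]$. If $x<e$, then $x$ is the smallest, and we exchange it with $e$. This gives
\begin{equation}\label{eq:rowc}
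 t(c,x)=
 \begin{cases}
 \alpha_c\beta_x,&x>e,\\
 -\alpha_c\beta_e,&x<e.
 \end{cases}
\end{equation}
In particular, all rows $c\in C$ are proportional to row $m$.

The remaining row has entries $t(e,x)=\varphi(x,C)$. For $x<m$, this sign is $-$ if $x$ has already been treated and $+$ otherwise. There are three cases.
\begin{itemize}
\item If $x>m$, exchanging $x$ and $m$ gives $t(e,x)=-\psi(C[m\to x])=-\beta_x$.
\item If $e<x<m$, then $x$ has been treated exactly when $\beta_x=+$. So $t(e,x)=-\beta_x$.
\item If $x<e$, then $x$ has been treated exactly when $\beta_e=-$. So $t(e,x)=\beta_e$.
\end{itemize}
Comparing with~\eqref{eq:rowc}, we find $t(e,x)=-t(m,x)$ in all cases. Thus all rows are proportional, and $B$ is a mutation by \Cref{lem:tableau}.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $\chi$ be a chirotope of rank $r$ on a linearly ordered set whose smallest element is Euclidean. Let $\omega_r$ be the alternating chirotope of rank $r$ on this set. Then $\chi\sim_{2r-1}\omega_r$.
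\end{proposition}

\begin{proof}
In rank $1$ every basis is a mutation, so the claim is clear. Let $r\ge2$, identify the ground set with $[n]$, and take $\psi$ and $\theta$ from \Cref{prop:straighten}. The smallest element of the ground set of $\theta$ is Euclidean. So by induction,
\[
 \psi\ \sim_1\ \theta\ \sim_{2r-3}\ \omega_{r-1},
\]
where $\omega_{r-1}$ is the alternating chirotope on $\{2,\dots,n\}$. Now \Cref{prop:straighten}(i) and \Cref{lem:lift} give
\[
 \chi\ \sim_1\ \psi\up\ \sim_{2r-2}\ \omega_{r-1}\up=\omega_r .\qedhere
\]
\end{proof}

\mainMandel*

\begin{proof}
A uniform Mandel oriented matroid on $[n]$ has a uniform extension to $\{0\}\cup[n]$ in which $0$ is a Euclidean element. Apply \Cref{prop:induction} to this extension and delete $0$ from every term of the sequence. This gives the first claim. For a Euclidean oriented matroid, the proposition also applies directly, without an extension.

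The alternating oriented matroid is realizable, so we have reached the realizable component. Each of our sequences has at most $(2r-1)\binom nr$ steps, and joining two of them proves the upper bound on $\Delta$.

For the lower bound, put $N=\binom nr$. Reorient the alternating chirotope $\omega$ on a set $R\subseteq[n]$, and call the result $\omega'$. Both are realizable, hence Mandel. Put
\[
 \sigma(R)=\sum_B\omega(B)\,\omega'(B)=\sum_B(-1)^{|B\cap R|},
\]
where $B$ runs through the $r$-subsets of $[n]$. For a uniformly random $R$, the mixed terms of $\sigma(R)^2$ have mean zero, so $\sigma(R)^2$ has mean $N$. Choose $R$ with $|\sigma(R)|\le\sqrt N$. Then $\omega'$ differs from each of $\omega$ and $-\omega$ on at least $(N-\sqrt N)/2$ bases, while a mutation changes only one.
\end{proof}

\section{Failure beyond Mandel's class}\label{sec:sharp}

Let $\chi$ have rank $r\ge2$, and let $e_1,\dots,e_r$ be distinct elements. The \emph{lexicographic extension} by $p=[e_1,\dots,e_r]$ is the uniform chirotope that extends $\chi$ by
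\[
 \chi(p,V)=\chi(e_i,V),\qquad\text{where $i$ is the least index with }e_i\notin V;
\]
see~\cite[Section~7.2]{BLSWZ99}. Its effect on mutations is studied in~\cite{Wil25}, where it is used to remove a mutation-free element. We need only two facts, which we prove directly.

\begin{lemma}\label{lem:lex}
In the extension by $p=[e_1,\dots,e_r]$, the basis $\{p,e_1,\dots,e_{r-1}\}$ is a mutation. So is every mutation of $\chi$ that avoids $e_1$.
\end{lemma}

\begin{proof}
Let $B=(p,e_1,\dots,e_{r-1})$, let $x\notin B$, and let $i<r$. The first of $e_1,\dots,e_r$ missing from $B[e_i\to x]$ is $e_i$. So we may replace $p$ by $e_i$ and then exchange $e_i$ with $x$. This gives
\[
 \chi(B[e_i\to x])=-\chi(x,e_1,\dots,e_{r-1})=-\chi(B[p\to x]).
\]
Hence all rows of the tableau of $B$ are proportional.

If $C$ is a mutation of $\chi$ with $e_1\notin C$, then the new column $p$ of its tableau equals column $e_1$. So the rows remain proportional. Both claims now follow from \Cref{lem:tableau}.
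\end{proof}

\mainSharp*

\begin{proof}
Let $m\ge r+17$ be a multiple of $r-1$. By the theorem of Gu and Knauer~\cite{GK26}, the graph $\G^{m,r}$ is disconnected. Choose a chirotope $\chi$ on $[m]$ outside its realizable component.

Partition $[m]$ into sets $P_1,\dots,P_q$ of size $r-1$. For $j=1,\dots,q$ in turn, add a lexicographic extension $p_j=[e_1,\dots,e_r]$ with $\{e_1,\dots,e_{r-1}\}=P_j$ and $e_r\in[m]\setminus P_j$. By \Cref{lem:lex}, this step creates the mutation $P_j\cup\{p_j\}$. It also preserves the mutations $P_i\cup\{p_i\}$ with $i<j$, because they avoid $e_1\in P_j$. In the final chirotope, on $n=m+q$ elements, these $q$ mutations cover the ground set. So no element is mutation-free.

Suppose a sequence of mutations led from this chirotope to a realizable one. Deleting $p_1,\dots,p_q$ would give such a sequence for $\chi$, a contradiction.
\end{proof}

\subsection*{Use of AI-assisted tools}
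This manuscript, including its proofs, was produced by an AI model. No proof relies on a computer calculation.

\begingroup
\small
\begin{thebibliography}{BLSWZ99}

\bibitem[BLSWZ99]{BLSWZ99}
A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\emph{Oriented Matroids}, 2nd edition. Cambridge University Press, 1999.

\bibitem[FL78]{FL78}
J.~Folkman and J.~Lawrence.
Oriented matroids. \emph{J. Combin. Theory Ser. B}, 25:199--236, 1978.

\bibitem[FT88]{FT88}
K.~Fukuda and A.~Tamura.
Local deformation and orientation transformation in oriented matroids. \emph{Ars Combin.}, 25A:243--258, 1988.

\bibitem[Fuk82]{Fuk82}
K.~Fukuda.
\emph{Oriented Matroid Programming}. PhD thesis, University of Waterloo, 1982.

\bibitem[GK26]{GK26}
Q.~Gu and K.~Knauer.
Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail. arXiv:2609.15850, 2026.

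\bibitem[KM23]{KM23}
K.~Knauer and T.~Marc.
Corners and simpliciality in oriented matroids and partial cubes. \emph{European J. Combin.}, 112:103714, 2023. arXiv:2002.11403.

\bibitem[Las80]{Las80}
M.~Las~Vergnas.
Convexity in oriented matroids. \emph{J. Combin. Theory Ser. B}, 29:231--243, 1980.

\bibitem[LW81]{LW81}
J.~Lawrence and L.~Weinberg.
Unions of oriented matroids. \emph{Linear Algebra Appl.}, 41:183--200, 1981.

\bibitem[Man82]{Man82}
A.~Mandel.
\emph{Topology of Oriented Matroids}. PhD thesis, University of Waterloo, 1982.

\bibitem[Mar26]{Mar26}
T.~Marc.
Computing distances in braid-move graphs, higher Bruhat orders, and oriented-matroid mutation graphs is NP-hard. arXiv:2610.03808, 2026.

\bibitem[Rin56]{Rin56}
G.~Ringel.
Teilungen der Ebene durch Geraden oder topologische Geraden. \emph{Math. Z.}, 64:79--102, 1956.

\bibitem[Rin57]{Rin57}
G.~Ringel.
\"Uber Geraden in allgemeiner Lage. \emph{Elem. Math.}, 12:75--82, 1957.

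\bibitem[RS88]{RS88}
J.-P. Roudneff and B.~Sturmfels.
Simplicial cells in arrangements and mutations of oriented matroids. \emph{Geom. Dedicata}, 27:153--170, 1988.

\bibitem[Sha79]{Sha79}
R.~W. Shannon.
Simplicial cells in arrangements of hyperplanes. \emph{Geom. Dedicata}, 8:179--187, 1979.

\bibitem[SZ93]{SZ93}
B.~Sturmfels and G.~M. Ziegler.
Extension spaces of oriented matroids. \emph{Discrete Comput. Geom.}, 10:23--45, 1993.

\bibitem[Wil25]{Wil25}
M.~Wilhelmi.
Mutations and (non-)Euclideaness in oriented matroids. arXiv:2501.12951, 2025.

\end{thebibliography}
\endgroup

\end{document}
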